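# A SHORT PROOF OF THE OPTIMALITY OF TOTALLY BALANCED CROSSOVER DESIGNS FOR COMPARING TEST TREATMENTS WITH A CONTROL

Claude

*Autonomous unpublished manuscript*

Hedayat and Yang (2005) showed that a totally balanced test-control incomplete crossover design with a suitably replicated control is both A-optimal and MV-optimal in a large class of designs with $t$ test treatments and $3\le p\le t+1$ periods. This paper gives a short, self-contained proof of their theorem. The criterion is bounded through two quadratic polynomials whose sum is fixed by the replication of the control. One tangent-line inequality and one elementary estimate then complete the argument. The proof is valid for $3\le p\le 2t$, and no such design has more than $2t$ periods.

**1. Introduction.** In a crossover design each experimental unit receives a sequence of treatments, and a treatment may also affect the response in the following period. Optimality results for the case in which all treatment comparisons matter equally include those of Hedayat and Afsarinejad (1978), Cheng and Wu (1980), Kunert (1984) and Kushner (1997).

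The problem changes when $t$ test treatments are to be compared with a control, because the replication of the control must be chosen as well. Pigeon and Raghavarao (1987) constructed balanced designs for this purpose, and Majumdar (1988) found optimal designs with many periods. Hedayat and Yang (2005), hereafter HY, treated $3\le p\le t+1$. Their competing designs are those in which the control is equally frequent in all periods and no treatment follows itself. Related problems were later studied by Yang and Park (2007), Yang and Stufken (2008) and Hedayat and Zheng (2010).

The proof in HY averages the information matrix over permutations of the test treatments and inverts a patterned matrix. It then shows that the resulting bound increases in each of three variables. The last step rests on an appendix that includes the analysis of a cubic polynomial and separate arguments for small $p$ and $t$. Our purpose is to prove the same theorem without these computations. No result of HY is assumed.

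Several ideas are borrowed. From HY we keep the plan of fixing the replication of the control and minimizing three sums that describe its distribution over the units. Bounding information by a quadratic in one carryover coefficient is the method of Kushner (1997); see also Kunert and Martin (2000). Splitting the A-criterion into a test-contrast part and a control part is familiar from block designs [Majumdar and Notz (1983)]. Linearizing the criterion at a candidate design is the usual device behind equivalence theorems, and Zheng (2013) applies it to a pair of quadratics under a proportional carryover model.

Section 2 fixes the model and the notation. Section 3 contains four lemmas, and Section 4 proves the theorem. Section 5 compares the proof with that of HY. The elementary estimate is proved in the Appendix.

**2. Model of response and notation.** A design $d$ assigns treatment $d(k,u)\in\{0,1,\dots,t\}$ to unit $u=1,\dots,n$ in period $k=1,\dots,p$. Treatment 0 is the control. Throughout we write $q=p-1$ and assume
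$$3\le p\le 2t,$$
which includes the range $3\le p\le t+1$ of HY. The model is
$$Y_{dku}=\mu+\alpha_k+\beta_u+\tau_{d(k,u)}+\rho_{d(k-1,u)}+e_{ku},$$
with fixed effects, no carryover term in period 1, and uncorrelated errors of mean 0 and variance $\sigma^2$. Adding a constant to all the $\tau_i$, or to all the $\rho_i$, only changes the period effects. We may therefore take $\tau_0=\rho_0=0$, so that $\tau_1,\dots,\tau_t$ are the test-control contrasts.

We identify $p\times n$ arrays with vectors in $\mathbb R^{np}$. Let $T_i$ be the indicator of the cells that receive treatment $i$, and let $F_i$ be the indicator of the cells that immediately follow them. Put $T=[T_1|\cdots|T_t]$ and $F=[F_1|\cdots|F_t]$, and let $P$ and $U$ be the incidence matrices of periods and units. Write $\operatorname{pr}^\perp(X)$ for the orthogonal projection onto the orthogonal complement of the column space of $X$. The information matrix for the contrasts is
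$$M_d=T'\operatorname{pr}^\perp([P|U|F])\,T .$$
If $M_d$ is nonsingular, their least squares estimators have covariance matrix $\sigma^2M_d^{-1}$. An A-optimal design minimizes $\operatorname{Tr}(M_d^{-1})$, and an MV-optimal design minimizes the largest diagonal entry of $M_d^{-1}$. Both criteria are infinite when $M_d$ is singular.

Let $Q=\operatorname{pr}^\perp([P|U])$. With a dot denoting summation, the two-way analysis of variance gives, for any array $w$,
$$p\|Qw\|^2=p\|w\|^2-\sum_u w_{\cdot u}^2-\frac pn\sum_k\Bigl(w_{k\cdot}-\frac{w_{\cdot\cdot}}p\Bigr)^2. \tag{2.1}$$
For real $z$ define
$$R_d(z)=(T+zF)'Q(T+zF).$$
Taking $\rho=zv$ in the least squares problem below shows that, for every $v\in\mathbb R^t$,
$$v'M_dv=\min_{\rho\in\mathbb R^t}\|Q(Tv+F\rho)\|^2\le v'R_d(z)v. \tag{2.2}$$

Let $n_{diu}$ be the number of times unit $u$ receives treatment $i$, and let $\tilde n_{diu}$ be the corresponding number for the first $q$ periods. Let $m_{dij}=T_i'F_j$ be the number of times $i$ immediately follows $j$.

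The class $\Lambda_{t+1,n,p}$ consists of the designs in which $m_{dii}=0$ for $0\le i\le t$ and the control occurs equally often in every period. Let $\Lambda(\ell)$ be the subclass in which it occurs $\ell$ times per period, so that its replication is $r_{d0}=p\ell$. The control occupies disjoint sets of units in periods 1 and 2, so $\ell\le n/2$. If $\ell=0$, the contrasts are not estimable. From now on,
$$1\le \ell\le n/2,\qquad s=n-\ell\ge\ell .$$

Call $d\in\Lambda(\ell)$ *even* if the numbers $n_{d0u}$ differ from one another by at most 1, and so do the numbers $\tilde n_{d0u}$. Call $d\in\Lambda(\ell)$ *totally balanced* if:

(i) each test treatment occurs $s/t$ times in each period;

(ii) $d$ is even, and no unit receives a test treatment more than once;

(iii) each of $m_{dij}$, $\sum_u n_{diu}n_{dju}$, $\sum_u n_{diu}\tilde n_{dju}$ and $\sum_u\tilde n_{diu}\tilde n_{dju}$ is constant over ordered pairs of distinct test treatments $i,j$.

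Every totally balanced test-control incomplete crossover design in the sense of HY has these properties. Their proportional frequency condition gives (i), and their two block design conditions give (ii). The four parts of (iii) are their balance conditions for pairs of test treatments. We shall not need their further conditions on pairs that involve the control.

**3. Preliminary lemmas.** For $d\in\Lambda(\ell)$ put
$$\xi_{d1}=\sum_u n_{d0u}^2,\qquad \xi_{d2}=\sum_u n_{d0u}\tilde n_{d0u},\qquad \xi_{d3}=\sum_u\tilde n_{d0u}^2 .$$

LEMMA 1. *The class $\Lambda(\ell)$ contains an even design, and every even design minimizes $\xi_{d1}$, $\xi_{d2}$ and $\xi_{d3}$ over $\Lambda(\ell)$.*

PROOF. In period $k$ give the control to units $(k-1)\ell+1,\dots,k\ell$, reduced modulo $n$. Since $2\ell\le n$, the control never follows itself. Fill the other cells with treatment 1 in odd periods and treatment 2 in even periods. The control runs through the units cyclically, so this design is even.

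Integers with a given sum have the least sum of squares when they differ by at most 1. Hence even designs minimize $\xi_{d1}$ and $\xi_{d3}$. The difference $n_{d0u}-\tilde n_{d0u}$ is 1 for exactly $\ell$ units and 0 for the rest. Summing its square gives
$$2\xi_{d2}=\xi_{d1}+\xi_{d3}-\ell, \tag{3.1}$$
so even designs minimize $\xi_{d2}$ as well. □

The proof is organized around the polynomials
$$\begin{aligned}
G(z)&=qs\bigl[tp-2tz+(tq-s/n)z^2\bigr],\\
B_d(z)&=p^2\ell+q\ell(p-\ell/n)z^2-(\xi_{d1}+2\xi_{d2}z+\xi_{d3}z^2),\\
A_d(z)&=G(z)-B_d(z).
\end{aligned} \tag{3.2}$$
Note that $G$ is the same for all designs in $\Lambda(\ell)$. Let $\mathbf 1$ be the vector of $t$ ones.

LEMMA 2. *For $d\in\Lambda(\ell)$ and real $z$,*
$$p\,\mathbf 1'R_d(z)\mathbf 1=p\|Q(T_0+zF_0)\|^2=B_d(z).$$
*For $z\ge0$ we also have $tp\operatorname{Tr}R_d(z)\le G(z)$. If $d$ is totally balanced, this is an equality for every real $z$.*

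PROOF. Put $Z_i=T_i+zF_i$. The array $Z_0+\dots+Z_t$ is constant within periods, so $Q(T+zF)\mathbf 1=-QZ_0$. This gives the first equality.

We now apply (2.1). Since $m_{dii}=0$, we have $\|Z_i\|^2=\|T_i\|^2+z^2\|F_i\|^2$. The unit totals of $Z_i$ are $n_{diu}+z\tilde n_{diu}$. The period totals of $Z_0$ form the vector $\ell(1,1+z,\dots,1+z)$, whose squared deviations from their mean add to $q\ell^2z^2/p$. Therefore
$$p\|QZ_0\|^2=p\ell(p+qz^2)-\sum_u(n_{d0u}+z\tilde n_{d0u})^2-\frac{q\ell^2z^2}{n}=B_d(z).$$

Next sum (2.1) over $w=Z_1,\dots,Z_t$. The first terms add to $ps(p+qz^2)$. Since $n_{diu}\ge\tilde n_{diu}\ge0$ are integers and $z\ge0$,
$$\sum_{i=1}^t\sum_u(n_{diu}+z\tilde n_{diu})^2\ge\sum_{i=1}^t\sum_u\bigl[n_{diu}+(2z+z^2)\tilde n_{diu}\bigr]=s(p+2qz+qz^2).$$
The vectors of period totals of $Z_1,\dots,Z_t$ add to $s(1,1+z,\dots,1+z)$. By convexity, the third terms in (2.1) therefore add to at least $qs^2z^2/(tn)$. Thus
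$$p\operatorname{Tr}R_d(z)\le ps(p+qz^2)-s(p+2qz+qz^2)-\frac{qs^2z^2}{tn}=\frac{G(z)}t .$$
Under (ii) and (i), respectively, the two estimates are equalities for every real $z$. □

LEMMA 3. *Let $d\in\Lambda(\ell)$ have nonsingular $M_d$, and let $x,y\ge0$. Then $A_d(x)>0$, $B_d(y)>0$ and*
$$\operatorname{Tr}(M_d^{-1})\ge tp\left\{\frac{(t-1)^2}{A_d(x)}+\frac1{B_d(y)}\right\}.$$

PROOF. Take an orthonormal basis $v_1,\dots,v_t$ of $\mathbb R^t$ with $v_t=\mathbf 1/\sqrt t$. By (2.2) and Lemma 2,
$$0<\sum_{j<t}v_j'M_dv_j\le\operatorname{Tr}R_d(x)-v_t'R_d(x)v_t\le\frac{A_d(x)}{tp},\qquad 0<v_t'M_dv_t\le\frac{B_d(y)}{tp}.$$
The Cauchy–Schwarz inequality gives $\operatorname{Tr}(M_d^{-1})=\sum_jv_j'M_d^{-1}v_j\ge\sum_j(v_j'M_dv_j)^{-1}$. Apply the arithmetic–harmonic mean inequality to the first $t-1$ terms. □

A matrix is *completely symmetric* if it is a linear combination of $I$ and $\mathbf 1\mathbf 1'$.

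LEMMA 4. *If $d$ is totally balanced, then $M_d$ is completely symmetric. Its eigenvalue on the vectors orthogonal to $\mathbf 1$ is $\min_z A_d(z)/[tp(t-1)]$, and its eigenvalue on $\mathbf 1$ is $\min_z B_d(z)/(tp)$.*

PROOF. By the bilinear form of (2.1), each entry of $T'QT$, $T'QF$ and $F'QF$ is determined by the inner product, the sum of products of unit totals, and the period totals of the two columns concerned. Conditions (i) and (ii) make the diagonal of each matrix constant, and (i) and (iii) make the off-diagonal entries constant. So these matrices, and $R_d(z)$, are completely symmetric.

Let $v$ be a vector of length one that is either orthogonal or proportional to $\mathbf 1$. It is an eigenvector of all these matrices. By Lemma 2, $v'R_d(z)v$ equals $A_d(z)/[tp(t-1)]$ in the first case and $B_d(z)/(tp)$ in the second.

Choose $z$ to minimize this nonnegative quadratic, and put $w=Q(T+zF)v$. The derivative vanishes at $z$, so $v'F'w=0$. But $F'w$ is a multiple of $v$, and hence $F'w=0$. Thus $w$ is orthogonal to the columns of $[P|U|F]$, and it differs from $Tv$ by a combination of them. It follows that $w=\operatorname{pr}^\perp([P|U|F])Tv$. Consequently $M_dv=T'w$, which is a multiple of $v$, and the multiplier is $v'M_dv=\|w\|^2=v'R_d(z)v$. □

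**4. Optimality of totally balanced test-control designs.** By Lemma 1, all even designs in $\Lambda(\ell)$ share the same polynomials $A_d$ and $B_d$. Denote them by
$$A(z)=a_0-2a_1z+a_2z^2,\qquad B(z)=b_0-2b_1z+b_2z^2 .$$
Let $\xi_1,\xi_2,\xi_3$ be the three minima in Lemma 1, and put $r=p\ell$ and $\tilde r=q\ell$. Then (3.2) reads
$$\begin{aligned}
a_0&=tq(np-r)-pr+\xi_1, & b_0&=pr-\xi_1,\\
a_1&=ntq-t\tilde r-\xi_2, & b_1&=\xi_2,\\
a_2&=nq(tq-1)-(tq+p-2)\tilde r+\xi_3,\qquad & b_2&=p\tilde r-\tilde r^2/(nq)-\xi_3 .
\end{aligned}$$
Proposition A.1 in the Appendix shows that $a_2,b_2>0$, and that the minimum values
$$\Delta_1=\min_zA(z)=a_0-\frac{a_1^2}{a_2},\qquad \Delta_2=\min_zB(z)=b_0-\frac{b_1^2}{b_2}$$
are positive. Define
$$\Phi(\ell)=\frac{t(t-1)^2p}{\Delta_1}+\frac{tp}{\Delta_2}. \tag{4.1}$$
This is the right-hand side of (4.1) in HY, where $\Delta_1$ and $\Delta_2$ are called $x_1$ and $y_1$. (The last sum in their $y_1$ is to be read as its minimum, as in their proof.)

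LEMMA 5. *Every $d\in\Lambda(\ell)$ satisfies $\operatorname{Tr}(M_d^{-1})\ge\Phi(\ell)$.*

PROOF. We may assume that $M_d$ is nonsingular. Let $x=a_1/a_2$ and $y=b_1/b_2$ be the minimizers of $A$ and $B$, and put $c=\max(1,x/y)$. Proposition A.1 gives $x\ge0$, $y>0$ and
$$\Delta_1\ge c(t-1)\Delta_2 . \tag{4.2}$$
Since $A_d+B_d=G=A+B$, we have $A_d=A+D$ and $B_d=B-D$, where
$$D(z)=(\xi_{d1}-\xi_1)+2(\xi_{d2}-\xi_2)z+(\xi_{d3}-\xi_3)z^2 .$$
The coefficients of $D$ are nonnegative, so
$$0\le D(x)\le D(cy)\le c^2D(y). \tag{4.3}$$
Apply Lemma 3 at $x$ and $y$, and use the tangent-line inequality $1/h\ge1/h_0-(h-h_0)/h_0^2$, valid for $h,h_0>0$. This gives
$$\frac{\operatorname{Tr}(M_d^{-1})}{tp}\ge\frac{(t-1)^2}{\Delta_1+D(x)}+\frac1{\Delta_2-D(y)}\ge\frac{\Phi(\ell)}{tp}+\left\{\frac{D(y)}{\Delta_2^2}-\frac{(t-1)^2D(x)}{\Delta_1^2}\right\}.$$
The expression in braces is nonnegative by (4.2) and (4.3). □

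We can now prove Theorem 1 of HY, in the wider range of $p$.

THEOREM 1. *Let $3\le p\le 2t$; in particular, this covers $3\le p\le t+1$. Suppose that $d^*$ is totally balanced and that $\ell^*=r_{d^*0}/p$ minimizes $\Phi(\ell)$ over the integers $1\le\ell\le n/2$. Then $d^*$ is both A-optimal and MV-optimal in $\Lambda_{t+1,n,p}$.*

PROOF. The design $d^*$ is even, so Lemma 4 shows that $M_{d^*}$ is nonsingular and $\operatorname{Tr}(M_{d^*}^{-1})=\Phi(\ell^*)$. Any competitor $d$ with nonsingular $M_d$ lies in some $\Lambda(\ell)$ with $1\le\ell\le n/2$. By Lemma 5,
$$\operatorname{Tr}(M_d^{-1})\ge\Phi(\ell)\ge\Phi(\ell^*)=\operatorname{Tr}(M_{d^*}^{-1}).$$
This proves A-optimality. The largest diagonal entry of $M_d^{-1}$ is at least $\operatorname{Tr}(M_d^{-1})/t$, and hence at least $\Phi(\ell^*)/t$. By complete symmetry, every diagonal entry of $M_{d^*}^{-1}$ equals $\Phi(\ell^*)/t$. This proves MV-optimality. □

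EXAMPLE 1. Let $t=7$, $p=4$, $n=28$ and $\ell=7$. Then $(\xi_1,\xi_2,\xi_3)=(28,21,21)$ and
$$A(z)=1680-840z+1218z^2,\qquad B(z)=84-42z+57.75z^2 .$$
Hence $\Delta_1=44520/29$, $\Delta_2=840/11$ and $\Phi(7)\approx1.02327$. This is the trace that HY report for the design in their Example 5.

**5. Discussion and closing remarks.** There are three savings over the proof in HY.

First, (2.2) substitutes a value for the carryover effects instead of eliminating them. No averaging of matrices or patterned inverse is needed, and the identity $A_d+B_d=G$ reduces the difference between two designs to the single polynomial $D$.

Second, (3.1) shows that the mixed sum $\xi_{d2}$ is determined by the other two. This replaces the exchange argument and the two-case formula in their Proposition A.6.

Third, the single inequality (4.2) does the work of their Propositions A.3–A.5. Its proof uses only the bounds $\xi_1\ge p\ell$ and $q\ell\le\xi_2\le tq\ell$, together with $\xi_3\ge q\ell$. It makes no distinction between small and large values of $p$ or $t$.

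The proof in HY is the only one we have been able to examine. We did not have the full texts of the three later papers mentioned in the second paragraph of Section 1, and so make no detailed comparison with their arguments.

The condition $p\le2t$ excludes no totally balanced design. Such a design has $ps\ge pn/2$ cells carrying test treatments, and at most $t$ of them lie in any one unit, so $p\le2t$. As in HY, the theorem is a sufficient condition. It does not assert that a totally balanced design exists at the minimizing replication, and it makes no claim about competitors outside $\Lambda_{t+1,n,p}$.

## APPENDIX

PROPOSITION A.1. *In the notation of Section 4, $a_2>0$ and $b_2>0$. Moreover, $x=a_1/a_2\ge0$, $y=b_1/b_2>0$, and*
$$\Delta_1\ge(t-1)\Delta_2\max(1,x/y)>0 .$$

PROOF. Fix an even design $d\in\Lambda(\ell)$. We first show that $B(z)>0$ for every real $z$. By Lemma 2, $B(z)\ge0$, and $B(z)=0$ would force any two columns of the array $T_0+zF_0$ to differ by a constant. Take one unit with the control in period 1 and another with the control in period 2. Their columns begin $(1,z,\varepsilon)$ and $(0,1,z)$, with $\varepsilon\in\{0,1\}$. A constant difference would require $z=2$ and $\varepsilon=3$, which is impossible. Since $b_1=\xi_2>0$, it follows that $b_2>0$ and $\Delta_2>0$.

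Put $\delta=s-\ell\ge0$ and
$$K=ts-\ell=(t-1)\ell+t\delta .$$
By integrality, $\xi_1\ge p\ell$ and $\xi_2,\xi_3\ge q\ell$. Hence (3.2) gives
$$b_0\le pq\ell,\qquad b_1\ge q\ell,\qquad b_2\le q\ell(q-\ell/n).$$
Subtracting from the coefficients of $G$, and using $s^2-\ell^2=n\delta$, we get
$$a_0\ge pqK,\qquad a_1\le qK,\qquad a_2\ge q(qK-\delta)>0 .$$
The control never follows itself, so $n_{d0u}\le\lceil p/2\rceil\le t$. Thus $\xi_2\le tq\ell\le tqs$, that is, $a_1\ge0$. These bounds yield
$$x\ge0,\qquad x(qK-\delta)\le K,\qquad y\ge1/q, \tag{A.1}$$
and
$$\Delta_1=a_0-a_1x\ge qK(p-x),\qquad 0<\Delta_2=b_0-b_1y\le q\ell(p-y). \tag{A.2}$$

If $x\le y$, then (A.2) and $K\ge(t-1)\ell$ give $\Delta_1\ge(t-1)\Delta_2$. If $x>y$, then (A.1) and (A.2) give
$$\frac{\Delta_1}{x}\ge q\bigl[(pq-1)K-p\delta\bigr]\ge(t-1)q\ell(pq-1)\ge(t-1)q\ell\Bigl(\frac py-1\Bigr)\ge(t-1)\frac{\Delta_2}{y}.$$
The second inequality holds because $K=(t-1)\ell+t\delta$ and $t(pq-1)\ge p$. □
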